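\documentclass[a4paper, 11pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm,url}

\newcommand*{\prob}[1]{\mathbb P(#1)}
\newcommand*{\mean}[1]{\mathbb E(#1)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Balanced two-type annihilation: a short proof of the mean-field asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Red and blue particles, $n$ of each, take random walk steps on a graph at possibly
different speeds, and particles of opposite colours annihilate when they meet.
Haslegrave and Keevash proved that on $K_{2n}$ the expected extinction time is
$(2+o(1))n\log n$, provided that the slower colour does not start too clustered.
We prove their theorem in full by computing the drift of one explicit function.
The argument also shows that the second order term is $\Theta(n)$ when the slower
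particles start on distinct sites, and it extends to $K_{n,n}$.

\medskip\noindent{\footnotesize\textbf{Keywords:} annihilation; random walk; complete graph; extinction time; Lyapunov function\\
\textbf{MSC2020 subject classifications:} 05C81; 60J10; 60K35.}
\end{abstract}

\section{Introduction}

Annihilating random walks are a basic model for chemical reactions limited by diffusion.
The version with one type of particle goes back to Erd\H{o}s and Ney \cite{EN74}.
For the version with two types, where only unlike particles react, Bramson and
Lebowitz \cite{BL91} found the rate at which the density decays on $\mathbb Z^d$.
On a finite graph one asks instead how long the reaction lasts. Cooper, Frieze and
Radzik \cite{CFR09} studied questions of this kind for sparse populations on random
regular graphs.

We work with the following model of Cristali, Jiang, Junge, Kassem, Sivakoff and
York \cite{2-type}. Place $n$ red and $n$ blue particles on a connected graph with $2n$
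vertices, or \emph{sites}, and fix $p\leq 1/2$. A step consists of choosing a colour,
red with probability $p$ and blue with probability $q=1-p$, and sending a uniformly
random surviving particle of that colour to a uniformly random neighbouring site.
If the new site holds the other colour, then the arriving particle and one particle
already there are both removed. The \emph{extinction time} $T$ is the number of steps
needed to remove every particle.

Particles of one colour can pile up on a site, and this slows the reaction.
On $K_{2n}$, with $p$ fixed and one particle initially on each site, Cristali et
al.~\cite{2-type} bounded $\mean{T}$ below by $2n\log n$ and above by
$O(n\log^2 n/\log\log n)$. Haslegrave and Keevash showed that the order is $n\log n$ on
all sufficiently good regular expanders \cite{expander}, and determined the asymptotics
on $K_{2n}$ in \cite{HK}. The main theorem of \cite{HK} is the final assertion of the
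following result, in which $H_m=\sum_{k=1}^m 1/k$ and $H_0=0$.

\begin{theorem}\label{thm:complete}
Suppose that $0\leq p=p(n)\leq 1/2$. Start the process on $K_{2n}$ from a deterministic
or random arrangement of $n$ red and $n$ blue particles in which no site holds both
colours, and let $n-A$ be the initial number of sites holding red. Then
\begin{equation}\label{main}
(2n-1)H_n\leq\mean{T}\leq(2n-1)H_n+2n+\mean{A}/p.
\end{equation}
In particular, $\mean{T}=(2+o(1))n\log n$ whenever $\mean{A}=o(pn\log n)$.
\end{theorem}

For $p=0$ the condition on $\mean{A}$ is understood to say that $A=0$ almost surely.
We assume this whenever $p=0$, and then read $A/p$ and $\mean{A}/p$ as $0$.

The idea of the proof is to assign a cost to each pile. If there were never any piles,
then with $m$ particles of each colour the expected remaining time would be $(2n-1)H_m$.
Call all but one of the particles in each pile \emph{surplus}, and suppose that a fraction
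$s$ of the reds are surplus. This wastes a fraction $qs$ of a step, since blue has fewer
sites to hit. In the same step, a surplus red leaves its pile with probability $ps$.
The ratio $q/p$ of these quantities does not depend on the configuration, so we charge
$q/p$ steps for each surplus red, and likewise $p/q$ steps for each surplus blue.
The formation of new piles then costs, in expectation, at most one step per annihilation.

The lower bound in \eqref{main} is essentially that of \cite{2-type}. For the upper bound
we build on two observations from \cite{HK}: piles tend to disperse, and the red surplus
grows only when red lands on red, which is at most $p/q$ times as likely as an
annihilation. In \cite{HK} these feed into an analysis of the whole trajectory, using
good, intermediate and bad configurations, a stack of thresholds, excursions of biased
walks, and separate arguments for the early and late phases. The new point here is that
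the weights $q/p$ and $p/q$ make the error terms cancel in every configuration, so that
one only needs to examine a single step.

\section{Proof}

Let $d=2n-1$ be the degree of the graph. The process is a finite Markov chain, whose
states are the configurations with equally many red and blue particles, at most $n$ of
each, and no site holding both colours. Given a configuration, let $M$ be the number of
red particles, and let $R$ and $B$ be the numbers of sites holding red and blue
respectively. Define the red, blue and weighted surpluses by
\[X=M-R,\qquad Y=M-B,\qquad U=\frac qp X+\frac pq Y.\]
If $p=0$ then the reds stay on distinct sites, so we restrict to states with $X=0$ and
set $U=0$.

For a real function $F$ of the state, the \emph{drift} $\Delta F$ at a non-empty state is
the expected change in $F$ over one step from that state. A subscript $t$ denotes a value
after $t$ steps. We begin with the standard link between drift and hitting times, known
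as Foster's criterion \cite{Fos53} or the additive drift theorem \cite{HY01}.

\begin{lemma}\label{drift}
Let $c>0$ and let $F$ vanish at the empty state. If $\Delta F\leq -c$ at all non-empty
states then $c\,\mean{T}\leq\mean{F_0}$. The same holds with both inequalities reversed.
\end{lemma}
\begin{proof}
As $q>0$, a blue particle can always walk to a red one. Thus the empty state is
accessible from every state, and $\mean{T}<\infty$. Since $F$ is bounded and $F_T=0$,
we may telescope and then condition on the first $t$ steps to get
\[\mean{F_0}=-\sum_{t\geq0}\mathbb E\bigl((F_{t+1}-F_t)1_{t<T}\bigr)
=-\sum_{t\geq0}\mathbb E\bigl((\Delta F)_t1_{t<T}\bigr).\]
Both statements follow, as $\sum_{t\geq0}\prob{t<T}=\mean{T}$.
\end{proof}

Our only estimate concerns the surplus.

\begin{lemma}\label{surplus}
At every non-empty state we have
$\displaystyle\Delta U\leq\frac{qR+pB}{d}-\frac{qX+pY}{M}$.
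\end{lemma}
\begin{proof}
This is clear for $p=0$, when $U=X=0$, so suppose $p>0$. A site with $k\geq1$ reds
contributes $k-1$ to $X$. A blue step can affect the reds only by removing one, so it
does not increase $X$.

Split a red step into picking up the chosen particle and putting it down. Picking it up
decreases $X$ by one, unless the particle was alone, in which case $X$ is unchanged.
At most $R$ of the $M$ reds are alone, so the decrease has probability at least $X/M$.
Putting it down increases $X$ by one if the new site holds red, which has probability at
most $R/d$, and leaves $X$ unchanged if the new site is empty or holds blue.
The same reasoning applies with the colours exchanged, so
\[\Delta X\leq p\Bigl(\frac Rd-\frac XM\Bigr)\qquad\text{and}\qquad
\Delta Y\leq q\Bigl(\frac Bd-\frac YM\Bigr).\]
Multiply these by $q/p$ and $p/q$ respectively, and add.
\end{proof}

We now combine the two lemmas.

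\begin{proof}[Proof of Theorem \ref{thm:complete}]
On the complete graph, a step causes an annihilation with probability exactly
$(qR+pB)/d$. An annihilation decreases $M$ by $1$ and $H_M$ by $1/M$, so
\begin{equation}\label{exact}
\Delta M=-\frac{qR+pB}{d}\qquad\text{and}\qquad\Delta(dH_M)=-\frac{qR+pB}{M}.
\end{equation}
As $R,B\leq M$, we have $\Delta(dH_M)\geq-1$, and Lemma \ref{drift} gives
$\mean{T}\geq dH_n$.

For the upper bound, adding both identities in \eqref{exact} to Lemma \ref{surplus} gives
\[\Delta(dH_M+M+U)\leq-\frac{q(R+X)+p(B+Y)}{M}=-1.\]
Hence $\mean{T}\leq dH_n+n+\mean{U_0}$ by Lemma \ref{drift}. Since $X_0=A$, $Y_0\leq n$
and $p\leq q$, we have $U_0\leq A/p+n$. This proves \eqref{main}, and the final assertion
follows from $H_n=\log n+O(1)$.
\end{proof}

The bounds \eqref{main} also give the order of the second term when $\mean{A}\leq pn$.
As $H_n-\log n$ tends to a positive constant, we then have $\mean{T}=2n\log n+\Theta(n)$.
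The estimate for this term in \cite{HK} is $O(n\log^{2/3}n)$, which its authors suspected
could be improved.

\section{Concluding remarks}

The term $\mean{A}/p$ in \eqref{main} cannot be reduced by a constant factor. To see this,
take the example from \cite{HK} where all reds start on one site. The number of reds on
that site has drift at least $-(p+1/d)$, so $\mean{T}\geq n/(p+1/d)$ by Lemma \ref{drift}.
If $pn\to\infty$ and $p\log n\to0$, then both this bound and the upper bound in
\eqref{main} are $(1+o(1))n/p$.

Haslegrave and Keevash \cite{HK} ask for the asymptotics on $K_{n,n}$, and whether these
depend on the starting configuration; they sketch an answer for $p=0$. Two further
correction terms let us treat all speeds, under the same condition on $A$ as before.
In particular, every start with one particle per site gives the same asymptotics.

\begin{proposition}
With $K_{n,n}$ in place of $K_{2n}$ in the setting of Theorem \ref{thm:complete}, and
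$n\geq3$, we have $\mean{T}=2n\log n+O(n+\mean{A}/p)$, with an absolute implied constant.
\end{proposition}
\begin{proof}
Lemmas \ref{drift} and \ref{surplus} used only that the graph is connected and
$d$-regular, so they hold with $d=n$. In this proof, subscripts $1$ and $2$ refer to the
sides of the graph. Let side $i$ have $r_i$ reds on $R_i$ sites and $b_i$ blues on $B_i$
sites. Put
\[x=r_1-r_2,\qquad y=b_1-b_2,\qquad Z=\frac{xy}{2M},\qquad W=\frac{x^2+y^2}{4n},\]
with $Z=0$ at the empty state. The annihilation probability $\alpha=-\Delta M$ satisfies
\begin{equation}\label{alpha}
nM\alpha=q(b_1R_2+b_2R_1)+p(r_1B_2+r_2B_1).
\end{equation}
Replacing each $R_i$ by $r_i$ and each $B_i$ by $b_i$ increases the right side by between
$0$ and $M(qX+pY)$, and turns it into $(M^2-xy)/2$. As $\Delta(2nH_M)=-2n\alpha/M$,
we deduce that
\begin{equation}\label{bip-H}
0\leq\Delta(2nH_M)+1-\frac{2Z}{M}\leq\frac{2(qX+pY)}{M}.
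\end{equation}
Also $b_i\geq b_1b_2/M=(M^2-y^2)/(4M)$, and similarly $r_i\geq(M^2-x^2)/(4M)$.
Using these bounds and $R,B\leq M$ in \eqref{alpha} gives
\begin{equation}\label{bip-alpha}
4n\alpha\geq qR+pB-(px^2+qy^2)/M.
\end{equation}

To find the drifts of $Z$ and $W$, split a step into a move followed by a possible
annihilation. A red move changes $x$ by $\pm2$ with mean $-2x/M$, and a blue move changes
$y$ by $\pm2$ with mean $-2y/M$. So on average the move changes $Z$ by $-2Z/M$ and $W$ by
$1/n-(px^2+qy^2)/(nM)$. An annihilation replaces the values $(x,y,M)$ reached after the
move by $(x',y',M-1)$, where $x-x'=y-y'=\sigma$ for some $\sigma\in\{-1,1\}$.
The new values $Z'$ and $W'$ satisfy
\[2M(Z-Z')=\sigma(x'+y')+1-2Z'\qquad\text{and}\qquad 2n(W-W')=\sigma(x'+y')+1.\]
Since $|x'|$, $|y'|$ and $2|Z'|$ are at most $M-1$, we have $|Z-Z'|\leq2$ and
$|W-W'|\leq1$. Together with \eqref{bip-alpha}, this shows that
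\begin{equation}\label{bip-ZW}
\Bigl|\Delta Z+\frac{2Z}{M}\Bigr|\leq2\alpha\qquad\text{and}\qquad
\Delta W\leq\frac1n+5\alpha-\frac{qR+pB}{n}.
\end{equation}

By \eqref{bip-H}, \eqref{bip-ZW} and Lemma \ref{surplus},
\[\Delta(2nH_M+Z-2M)\geq-1\qquad\text{and}\qquad
\Delta(2nH_M+Z+2U+2W+12M)\leq-1+\frac2n.\]
Initially $|Z|$ and $W$ are at most $n/2$, and $U$ is at most $A/p+n$.
Lemma \ref{drift} therefore gives $\mean{T}\geq2nH_n-3n$ and
$(1-2/n)\mean{T}\leq2nH_n+16n+2\mean{A}/p$, as required.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BL91} M.~Bramson and J.~L.~Lebowitz,
Asymptotic behavior of densities for two-particle annihilating random walks,
\emph{J. Stat. Phys.} \textbf{62} (1991), 297--372.

\bibitem{CFR09} C.~Cooper, A.~Frieze and T.~Radzik,
Multiple random walks in random regular graphs,
\emph{SIAM J. Discrete Math.} \textbf{23} (2009), 1738--1761.

\bibitem{2-type} I.~Cristali, Y.~Jiang, M.~Junge, R.~Kassem, D.~Sivakoff and G.~York,
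Two-type annihilating systems on the complete and star graph,
\emph{Stochastic Process. Appl.} \textbf{139} (2021), 321--342; arXiv:1908.03218.

\bibitem{EN74} P.~Erd\H{o}s and P.~Ney,
Some problems on random intervals and annihilating particles,
\emph{Ann. Probab.} \textbf{2} (1974), 828--839.

\bibitem{Fos53} F.~G.~Foster,
On the stochastic matrices associated with certain queuing processes,
\emph{Ann. Math. Statist.} \textbf{24} (1953), 355--360.

\bibitem{HK} J.~Haslegrave and P.~Keevash,
Balanced two-type annihilation: mean-field asymptotics,
arXiv:2404.04128 (2024).

\bibitem{expander} J.~Haslegrave and P.~Keevash,
Dissipative particle systems on expanders,
\emph{Probab. Theory Related Fields} (2025), \url{doi:10.1007/s00440-025-01383-8};
arXiv:2404.04149.

\bibitem{HY01} J.~He and X.~Yao,
Drift analysis and average time complexity of evolutionary algorithms,
\emph{Artificial Intelligence} \textbf{127} (2001), 57--85.

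\end{thebibliography}

\end{document}
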